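\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}

\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Sg{\varSigma}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\dist{\operatorname{dist}}
\def\diag{\operatorname{diag}}
\let\ssm=\smallsetminus

\begin{document}

\title[A short proof of quasialgebraicity]
 {A short proof of quasialgebraicity\\ of Picard--Vessiot fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the Novikov--Yakovenko theorem on the number of
zeros of solutions of Fuchsian systems satisfying the simple-loop spectral
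condition. For linear combinations of solutions it yields a bound which is
polynomial in the dimension and in the number of singular points, and linear in
the height.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Linear systems and their monodromy}
Let $A(t)$ be a rational $n\times n$ matrix function whose finite poles belong
to a set $\Sg=\{t_1,\dots,t_m\}$, and let $X(t)$ be a fundamental matrix
solution of the system
\begin{equation}\label{ls}
  \dot x=A(t)x,\qquad x\in\C^n.
\end{equation}
Continuation along a loop $\gamma\subset\C\ssm\Sg$ replaces $X$ by $XM_\gamma$,
where $M_\gamma$ is a constant matrix.

\begin{Def}
The system \eqref{ls} satisfies the \emph{spectral condition} if for every
simple loop $\gamma$ all eigenvalues of $M_\gamma$ have modulus $1$.
\end{Def}

Novikov and Yakovenko \cite{NY} consider two classes of systems. Below
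$n,m,r,d$ are positive integers, and $\|\cdot\|$ is the operator norm
associated with the Hermitian norm. (Another standard norm would change $r$ by
an explicit factor depending on $n$.)

\begin{Def}
The \emph{Fuchsian class} $\mathcal F(n,m,r)$ is formed by the systems with
\[
  A(t)=\sum_{j=1}^m\frac{A_j}{t-t_j},\qquad
  \sum_j\|A_j\|+\Bigl\|\sum_jA_j\Bigr\|\le r.
\]
The \emph{special class} $\mathcal S(n,m,r)$ is formed by the systems with
\[
  A(t)=\sum_{j=1}^m\frac{A_j}{t-t_j}+\sum_{k=0}^rA'_k\,t^k,\qquad
  \sum_j\|A_j\|+\sum_k\|A'_k\|\le r,
\]
such that $A_j,A_k'$ are real, $t_j\in[-1,1]$, infinity is a regular singular
point, and $X^{\pm1}(t)=O(|t|^r)$ as $t\to\infty$ along each ray.
\end{Def}

The \emph{Picard--Vessiot field} $\C(X)$ is generated by $t$ and the entries of
$X$. An element of $\C(X)$ has \emph{degree} $\le d$ if it is a ratio of two
polynomials of degree $\le d$ in these generators.

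\subsection{Principal result}
The following statement combines Theorems 1, 2 and~3 of \cite{NY}. Unless stated
otherwise, zeros and poles are counted with multiplicities.

\begin{Thm}[Novikov--Yakovenko]\label{thm:NY}
There is a primitive recursive function $\mathfrak N(d,n,m,r)$ such that, for
every system from $\mathcal F(n,m,r)$ or $\mathcal S(n,m,r)$ satisfying the
spectral condition, every branch of a function $f\in\C(X)$ of degree $\le d$ has
at most $\mathfrak N(d,n,m,r)$ isolated zeros and poles in any triangle
$T\subset\C\ssm\Sg$.
\end{Thm}

We prove this for all convex sets $T\subset\C\ssm\Sg$. For the Fuchsian class we
obtain
\begin{equation}\label{bound}
  \mathfrak N=C\nu^4m^2(\nu m+dr),\qquad \nu=\binom{n^2+1+d}{d},
\end{equation}
with an absolute constant $C$ which can be read off the proof. For the special
class one replaces $m$ and $r$ in \eqref{bound} by $m+r$ and $11^{r+1}r$
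respectively. The example $f=t^r-1$ shows that the linear dependence on $r$ in
\eqref{bound} cannot be improved.

\subsection{Earlier work}
The proof in \cite{NY} is an induction on $m$. It involves folding the singular
points onto the real axis, a quantitative Birkhoff factorization, and a
comparison of isomonodromic systems. Away from the singular points it relies on
the bounded meandering theorem \cite{NY99}, which is proved by estimating
ascending chains of polynomial ideals and gives a tower of exponentials. The
same theorem is used in Binyamini's much more general theory of log-Noetherian
functions \cite{B}.

For linear systems Grigoriev \cite{G} found another way to the local bound. It
was simplified by Yakovenko \cite{Y} and applied to Fuchsian systems by
Binyamini and Yakovenko \cite{BY}. One derives a scalar equation, shows by the
curve selection lemma that its degenerations in the space of parameters are only
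apparent, and then invokes effective bounds for the size of semialgebraic sets.
The result has the form $r^{2^{O(n^2m)}}$.

Near a singular point, zeros were counted by Roitman and Yakovenko \cite{RY}
with the help of difference operators going back to Petrov \cite{P}. In their
solution of the infinitesimal Hilbert problem, Binyamini, Novikov and Yakovenko
\cite{BNY} extended this to annuli and handled colliding singularities by
cutting the plane into annuli and pieces of bounded shape. The shortest route to
Theorem~\ref{thm:NY} that we can extract from the literature combines this
scheme with Grigoriev's theorem.

\subsection{Strategy}
We keep the scheme of \cite{RY,BNY}, in a reduced form (\S\ref{sec:annuli} and
\S\ref{sec:proof}), and replace Grigoriev's theorem by a direct argument,
Lemma~\ref{lem:real}. It deals with one system at a time, involves no parameters
and no algebraic geometry, and never estimates the coefficients of a scalar
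equation.

The argument joins two known ideas. First, the real zeros of \emph{all}
functions from a finite-dimensional space are controlled by the zeros of the
successive Wronskians of any \emph{one} basis \cite{Po,VP}; see
\cite{NY95,BKLNZ} for applications. Second, the Jensen inequality bounds the
number of zeros of a function which is not abnormally small \cite{IY96}; as
remarked in \cite{Y}, this takes care of most linear combinations of solutions.
Our observation is that Gram--Schmidt orthogonalization at a suitable point
produces a basis none of whose Wronskians is abnormally small. We have not found
this step in the literature.

Three auxiliary devices are borrowed from \cite{NY}: passing to monomials,
doubling a system by reflection, and using the leading asymptotic term at
infinity. All the steps are proved below; only textbook facts are quoted.

\section{Admissible systems: the reduction}\label{sec:reduction}

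\subsection{Formulation of the main theorem}
A \emph{component} of the system \eqref{ls} is a function $cx(t)$, where $x$ is a
branch of a solution and $c$ is a constant row. We write $\deg A\le m$ if
$A=P/\delta$, where $P$ is a matrix polynomial and $\delta$ a scalar polynomial,
both of degree $\le m$.

\begin{Def}
The system \eqref{ls} belongs to the \emph{admissible class} $\mathcal A(n,m,r)$
if:
\begin{enumerate}
\item[(i)] $\deg A\le m$, and the finite poles of $A$ belong to a nonempty set
$\Sg\subset\{|t|\le1\}$ of at most $m$ points;
\item[(ii)] $\|A(t)\|\le r/\dist(t,\Sg)$ for $|t|\le10$;
\item[(iii)] all solutions are $O(|t|^r)$ as $t\to\infty$ with bounded argument;
\item[(iv)] the spectral condition holds.
\end{enumerate}
\end{Def}

Put
\[
  \beta=n^3(nm+r).
\]
In all estimates of numbers of zeros and of indices, the constants implied by
$O(\cdot)$ are absolute.

\begin{Thm}[main]\label{thm:main}
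A component of a system from $\mathcal A(n,m,r)$ has $O(nm^2\beta)$ isolated
zeros in any convex set $T\subset\C\ssm\Sg$.
\end{Thm}

\subsection{Derivation of Theorem~\ref{thm:NY} from Theorem~\ref{thm:main}}
\label{sec:derivation}
For a Fuchsian system, move $\Sg$ into the unit disk by an affine change of $t$.
This preserves residues, degrees and convexity. Conditions (i) and (ii) are then
clear. Since $\|A(t)\|\le r/(|t|-1)$ for $|t|>1$, the Gronwall inequality gives
(iii). Thus the system is in $\mathcal A(n,m,r)$.

A special system is in $\mathcal A(n,m+r,11^{r+1}r)$. Indeed, for $|t|\le10$ the
polynomial part of $A$ has norm at most $10^rr$, while $\dist(t,\Sg)\le11$. As
infinity is regular, the Phragm\'en--Lindel\"of principle extends the growth
estimate from rays to sectors.

Now take any system from $\mathcal A(n,m,r)$. The vector $y\in\C^{n^2+2}$ formed
by $1$, $t$ and the columns of $X$ satisfies
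\[
  \dot y=By,\qquad
  B=\diag\Bigl\{\bigl(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\bigr),
  A,\dots,A\Bigr\},
\]
and $\|B(t)\|\le11r/\dist(t,\Sg)$ for $|t|\le10$. By the Leibniz rule,
$y^{\otimes d}$ satisfies the system obtained by restricting
\[
  B\otimes 1\otimes\dots\otimes 1+\dots+1\otimes\dots\otimes 1\otimes B
\]
to the space of symmetric tensors, whose dimension is $\nu$. In an orthonormal
basis its matrix has degree $\le m$ and norm $\le d\|B\|$. Its fundamental and
monodromy matrices are the $d$th symmetric powers of those for $B$. Hence it
belongs to $\mathcal A(\nu,m,11dr)$.

Every polynomial of degree $\le d$ in $t$ and the entries of $X$ is a component
of this system. Applying Theorem~\ref{thm:main} to the numerator and the
denominator of $f$, we obtain Theorem~\ref{thm:NY} with the bound
\eqref{bound}.\qed

\section{Real zeros away from singular points}\label{sec:real}

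\subsection{Wronskians and the Rolle theorem}

\begin{Prop}[P\'olya \cite{Po}]\label{prop:polya}
Let $f_1,\dots,f_k$ be real analytic on an interval on which none of the
Wronskians $W_j=W(f_1,\dots,f_j)$, $1\le j\le k$, has a zero. Then a nontrivial
real linear combination $f$ of $f_1,\dots,f_k$ has at most $k-1$ distinct zeros
there.
\end{Prop}

\begin{proof}
If $f$ is a multiple of $f_1=W_1$, it has no zeros. Otherwise $(f/f_1)'$ is a
nontrivial combination of the functions $g_j=(f_j/f_1)'$, $2\le j\le k$. Since
\[
  W(g_2,\dots,g_j)=W(1,f_2/f_1,\dots,f_j/f_1)=W_j/f_1^{\,j},
\]
induction shows that $(f/f_1)'$ has at most $k-2$ zeros. Apply the Rolle
theorem.
\end{proof}

\subsection{The principal lemma}
Let $U=\{t\in\C:\dist(t,[0,1])\le2\}$. We use two classical inequalities.

\emph{The Bernstein inequality.} If $q$ is a complex polynomial of degree $\le D$
and $|q|\le1$ on $[0,1]$, then $|q(s)|\le\max_\pm|w\pm\sqrt{w^2-1}|^D$, where
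$w=2s-1$. In particular, $|q|\le11^D$ on $U$.

\emph{The Jensen inequality.} If $G$ is holomorphic in the disk $|t-t_0|\le2$ and
satisfies there $|G|\le K|G(t_0)|$, with $G(t_0)\ne0$, then $G$ has at most
$\log_2K$ zeros in the disk $|t-t_0|\le1$.

\begin{Lem}\label{lem:real}
Let $A=P/\delta$, where $P$ and $\delta$ are real and have degree $\le m$, and let
$\|A\|\le r$ on $U$. If $c$ is a real row, $x$ a real solution and
$f=cx\not\equiv0$, then $f$ has fewer than $3\beta$ distinct zeros on $[0,1]$.
\end{Lem}

\begin{proof}
1. \emph{Derivatives.} Define real polynomial rows by
\[
  p_0=c,\qquad p_{a+1}=\delta\dot p_a-a\dot\delta\,p_a+p_aP.
\]
Then $\deg p_a\le am$, and for every solution $y$ of \eqref{ls}
\begin{equation}\label{der}
  \delta^a\,(cy)^{(a)}=p_ay.
\end{equation}
Let $k\le n$ be the largest number for which $p_0,\dots,p_{k-1}$ are linearly
independent over $\R(t)$. Expressing $p_k$ through these rows, we see that all
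functions $cy$ satisfy one linear differential equation of order $k$. So they
form a space of dimension at most $k$.

2. \emph{Choice of a basis.} For $s\in[0,1]$ let $v_j(s)$ be the $j$-dimensional
volume of the parallelepiped spanned by $p_0(s),\dots,p_{j-1}(s)$. The product
$v=v_1\cdots v_k$ is continuous and not identically zero. Let $t_0\in[0,1]$ be a
point where $v$ is \emph{maximal}. Let $e_0,\dots,e_{k-1}$ be the Gram--Schmidt
orthonormalization of $p_0(t_0),\dots,p_{k-1}(t_0)$, and let $y_b$ be the
solution with $y_b(t_0)=e_b^{\top}$. By the Gronwall inequality,
$|y_b(t)|\le e^{2r}$ for $|t-t_0|\le2$.

3. \emph{Growth.} Consider the function of two variables
\[
  F(s,t)=\prod_{j=1}^k\det\bigl(p_a(s)\,y_b(t)\bigr)_{0\le a,b<j}.
\]
In $s$ it is a polynomial of degree at most
$D=m\sum_{j\le k}j(j-1)/2\le mn^3/6$.

Let $s\in[0,1]$. Orthonormalizing the real rows $p_a(s)$, we write the $j$th
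determinant as $\pm v_j(s)\det\bigl(u_ay_b(t)\bigr)$ with orthonormal rows $u_a$.
The $b$th column of the matrix $(u_ay_b(t))$ has length at most $|y_b(t)|$, and
for $s=t=t_0$ this matrix is the identity. Hence $|F(t_0,t_0)|=v(t_0)>0$. By the
Hadamard inequality and the choice of $t_0$,
\[
  |F(s,t)|\le v(s)\,e^{rk(k+1)}\le e^{2rn^2}|F(t_0,t_0)|,
  \qquad s\in[0,1],\quad|t-t_0|\le2.
\]
The Bernstein inequality extends the bound $e^{2rn^2}|F(t_0,t_0)|$ to all
$s\in U$ at the cost of a factor $11^D$. In particular we may take $s=t$. By the
Jensen inequality, the number $Z$ of zeros of $G(t)=F(t,t)$ on $[0,1]$ satisfies
\[
  Z\le\log_2\bigl(11^De^{2rn^2}\bigr)\le mn^3+3rn^2.
\]

4. \emph{Counting.} By \eqref{der}, the $j$th factor of $G$ equals
$\delta^{j(j-1)/2}W_j$, where $W_j=W(cy_0,\dots,cy_{j-1})$. Thus
$W_k\not\equiv0$, and by step~1 the function $f$ is a real linear combination of
$cy_0,\dots,cy_{k-1}$. The zeros of $G$ cut $[0,1]$ into at most $Z+1$ intervals,
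on each of which Proposition~\ref{prop:polya} applies. Therefore the number of
distinct zeros of $f$ is at most
\[
  Z+(k-1)(Z+1)<n(Z+1)\le3\beta.\qedhere
\]
\end{proof}

\section{Index along segments}\label{sec:index}

\subsection{Index and the Petrov inequality}
Let $f\not\equiv0$ be holomorphic along an oriented polygonal line $\gamma$. Its
\emph{index} is
\[
  V_\gamma(f)=\int_\gamma\Im\frac{df}f,
\]
the sum of the increments of $\arg f$ over the parts into which the zeros of $f$
cut $\gamma$. The integrand is bounded: if $f=(s-s_0)^kh(s)$ in a real affine
parameter $s$ on a segment, then $\Im(df/f)=\Im(dh/h)$. We set $V_\gamma(0)=0$.

If $f\not\equiv0$ is holomorphic on the closure of a bounded open polygon $\Pi$,
possibly lying on the Riemann surface of the logarithm, then
\begin{equation}\label{argpr}
  2\pi\cdot\#\{\text{zeros of $f$ in }\Pi\}\le V_{\partial\Pi}(f).
\end{equation}
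To see this, remove from $\Pi$ small circular sectors centered at the boundary
zeros and apply the argument principle. The new arcs are traversed clockwise, so
their contributions have negative limits.

If $\sigma$ is a segment on which $\Im f$ has at most $k$ distinct isolated zeros,
then
\begin{equation}\label{petrov}
  |V_\sigma(f)|\le\pi(k+1).
\end{equation}
This is Petrov's inequality \cite{P}. If $\Im f\equiv0$ on $\sigma$, the index
vanishes. Otherwise $f$ stays in the upper or in the lower half-plane on each of
at most $k+1$ intervals.

\subsection{Short segments}
For a scalar, vector or matrix function put $f^*(t)=\overline{f(\bar t)}$, without
transposition. A segment of length $\ell$ will be called \emph{short} for the
system \eqref{ls} if $\|A\|\le r/\ell$ in its closed $2\ell$-neighborhood.

\begin{Lem}\label{lem:index}
If $\deg A\le m$ and $\sigma$ is short, then $|V_\sigma(f)|\le96\pi\beta$ for
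every component $f=cx$.
\end{Lem}

\begin{proof}
After an affine change of $t$ we have $\sigma=[0,1]$ and $\|A\|\le r$ on $U$. The
functions $u=(x+x^*)/2$ and $w=(x-x^*)/2i$ together satisfy a real system of
dimension $2n$. Its matrix is conjugate to $\diag\{A,A^*\}$ by a constant unitary
matrix. So it has norm $\le r$ on $U$ and degree $\le2m$, with the real
denominator $\delta\delta^*$. On $\sigma$ we have $\Im f=(\Im c)u+(\Re c)w$. By
Lemma~\ref{lem:real}, this function has fewer than $3(2n)^3(4nm+r)\le96\beta$
distinct isolated zeros. Apply \eqref{petrov}.
\end{proof}

\section{Zeros in annuli}\label{sec:annuli}

Fix a system from $\mathcal A(n,m,r)$. To keep all contours polygonal we use the
norm $|t|_\infty=\max(|\Re t|,|\Im t|)$.

\begin{Def}
Let $t_j\in\Sg$, $0\le a<b\le\infty$, $a\le4$, and either $b\le4$ or $b=\infty$.
The square annulus $R=\{a<|t-t_j|_\infty<b\}$ is \emph{free} if the larger annulus
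$\{a/2<|t-t_j|_\infty<2b\}$ contains no points of $\Sg$.
\end{Def}

Let $\widetilde R$ be the universal cover of $R$, on which $\theta=\arg(t-t_j)$
ranges over $\R$. The next lemma is proved by the method of \cite{RY}. Its point
is that the bound does not depend on $b/a$.

\begin{Lem}\label{lem:annulus}
If $R$ is free, then every component $cx$ has $O(n\beta)$ isolated zeros in the
part $\{|\theta|<2\pi\}$ of $\widetilde R$.
\end{Lem}

\begin{proof}
1. \emph{The space of functions.} Shift the origin to $t_j$. Conjugation lifts to
$\widetilde R$ as $\theta\mapsto-\theta$, so $g^*$ is defined for functions $g$ on
$\widetilde R$. Put
\[
  \Delta g(t)=g(e^{2\pi i}t),\qquad \mathcal Ig=(g-g^*)/2i.
\]
Then $(\Delta g)^*=\Delta^{-1}g^*$, $(\mathcal Ig)^*=\mathcal Ig$, and
$\mathcal Ig=\Im g$ on the ray $\theta=0$.

Fix $c$, and let $L$ be the space of all functions $cx+(cy)^*$, where $x,y$ are
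solutions on $\widetilde R$. It is invariant under $\Delta^{\pm1}$ and
$\mathcal I$. Its elements are components of the doubled system with the matrix
$\diag\{A,A^*\}$, which has dimension $2n$ and degree $\le2m$.

Let $\Delta X=XM$, and let $\mu_1,\dots,\mu_n$ be the eigenvalues of $M$. By (iv),
$|\mu_k|=1$. By the Cayley--Hamilton theorem, $\prod_k(\Delta-\mu_k)$ annihilates
every function $cy$. Consequently $\prod_k(\Delta^{-1}-\bar\mu_k)$ annihilates
$(cy)^*$. As $\Delta^{-1}-\bar\mu_k=-\bar\mu_k\Delta^{-1}(\Delta-\mu_k)$, we get
\begin{equation}\label{CH}
  (\Delta-\mu_1)\cdots(\Delta-\mu_n)=0\quad\text{on }L.
\end{equation}

2. \emph{Index along squares.} For $a<s<b$ let $\gamma_s$ be the path
$\{|t|_\infty=s,\ |\theta|\le2\pi\}$, oriented counterclockwise. Suppose that
$s\le5$. The $s/4$-neighborhood of the square $|t|_\infty=s$ is symmetric under
conjugation. It is at distance at least $s/4$ from $\Sg$, and it lies in the disk
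where (ii) holds, because $1+5\sqrt2+5/4<10$. Hence $\|A\|,\|A^*\|\le4r/s$ there,
and $\gamma_s$ splits into $128$ segments of length $s/8$ which are short for the
doubled system. By Lemma~\ref{lem:index},
\begin{equation}\label{finite}
  |V_{\gamma_s}(g)|=O(\beta),\qquad g\in L,\quad s\le5.
\end{equation}

If $b=\infty$, we also need large squares. By (iii) infinity is regular, so
$X=H(t)\,t^E$ with $H$ meromorphic at infinity and $e^{2\pi iE}=M$
\cite[\S16]{IY}. The eigenvalues of $E$ are real. Thus a nonzero $g\in L$ is a
finite sum of terms $h(t)\,t^\lambda\ln^kt$ with $\lambda$ real and $h$
meromorphic at infinity. Expanding the coefficients $h$ and selecting the leading
term, we get $g=\alpha\,t^\lambda\ln^kt\,(1+o(1))$ with $\alpha\ne0$, uniformly
for $|\theta|\le2\pi$. Here $\lambda\le r$ by (iii). Therefore
\begin{equation}\label{infinite}
  \lim_{s\to\infty}V_{\gamma_s}(g)=4\pi\lambda\le4\pi r.
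\end{equation}

3. \emph{The argument principle.} For $g\in L$ let $N(g)\le\infty$ be the number
of isolated zeros of $g$ in $\{|\theta|<2\pi\}$, so that $N(0)=0$. Apply
\eqref{argpr} to the polygons $\{a'<|t|_\infty<b',\ |\theta|<2\pi\}$ with
$a'\downarrow a$ and $b'\uparrow b$. By \eqref{finite} and \eqref{infinite}, the
contribution of the two square parts of the boundary is bounded above by
$O(\beta)$. The values of $g$ on the sides $\theta=\pm2\pi$ are those of
$\Delta^{\pm1}g$ on the ray $\theta=0$, and a nonzero constant factor does not
change the index. So \eqref{petrov} gives, for every $\mu$ with $|\mu|=1$,
\begin{equation}\label{step}
  N(g)\le O(\beta)+\tfrac12N\bigl(\mathcal I(\bar\mu\Delta g)\bigr)
  +\tfrac12N\bigl(\mathcal I(\mu\Delta^{-1}g)\bigr).
\end{equation}

4. \emph{Iteration.} Suppose first that $g=g^*$. Then the two functions on the
right of \eqref{step} are $D_\mu g$ and $-D_\mu g$, where
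\[
  D_\mu=\frac{\bar\mu\Delta-\mu\Delta^{-1}}{2i}
       =\frac{\bar\mu}{2i}\,\Delta^{-1}(\Delta+\mu)(\Delta-\mu).
\]
Hence $N(g)\le O(\beta)+N(D_\mu g)$, and $D_\mu g$ is again an element of $L$
fixed by $*$. By \eqref{CH}, $D_{\mu_n}\cdots D_{\mu_1}g=0$. After $n$ steps we
obtain $N(g)=O(n\beta)$.

For an arbitrary $g\in L$ both functions on the right of \eqref{step} are fixed by
$*$. So one more application of \eqref{step} finishes the proof.
\end{proof}

\section{Demonstration of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Covering by annuli and squares}
We shall cover $\C\ssm\Sg$ by $O(m^2)$ convex open sets $Q\subset\C\ssm\Sg$, in
each of which every component has $O(n\beta)$ isolated zeros. This suffices: the
intersection $T\cap Q$ is connected, so on it the given branch coincides with a
single component defined on $Q$.

Put $\rho(t)=\min_i|t-t_i|_\infty\le\dist(t,\Sg)$. Fix $t_j\in\Sg$. It is enough to
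cover the cell
\[
  \Omega=\{t\notin\Sg:\ |t-t_j|_\infty=\rho(t)\}
\]
by $O(m)$ such sets. For $i\ne j$ let $s_i=|t_i-t_j|_\infty\in(0,2]$.

1. \emph{Annuli.} Delete the segments $[s_i/2,2s_i]$ from $(0,\infty)$. There
remain at most $m$ intervals $(a,b)$. For each of them and each $i\ne j$, either
$s_i\le a/2$ or $s_i\ge2b$. So the annulus $\{a<|t-t_j|_\infty<b\}$ is free. It is
the union of four rectangles (half-planes if $b=\infty$),
\[
  t_j+e^{k\pi\sqrt{-1}/2}\,\{a<\Re z<b,\ |\Im z|<b\},\qquad k=-1,0,1,2.
\]
Each of them lifts to $\{|\theta|<2\pi\}$, so Lemma~\ref{lem:annulus} gives the
required bound.

2. \emph{Squares.} The rest of $\Omega$ lies in the sets
\[
  \Omega_s=\{t\in\Omega:\ s/2\le|t-t_j|_\infty\le2s\}
\]
with $s=s_i$, $i\ne j$. For any $s\in(0,2]$, cover $\Omega_s$ by $O(1)$ open squares
with sides of length $\ell=s/8$ parallel to the axes, each of them meeting
$\Omega_s$. Every point of the closed $2\ell$-neighborhood of such a square is
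within $|\cdot|_\infty$-distance $3\ell$ of $\Omega_s$, where $\rho\ge4\ell$. So in
this neighborhood $\rho\ge\ell$ and $|t|\le10$. By (ii), the sides of the square
are short. By Lemma~\ref{lem:index} and \eqref{argpr}, every component has
$O(\beta)$ isolated zeros in it.

This proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:NY}.\qed

\subsection{Systems with separated singular points}
The same covering gives an explicit form of \cite[Theorem 4]{NY}, where only the
residues are restricted. The dependence on the distances between the singular
points turns out to be logarithmic; in \cite{BY} it is polynomial.

\begin{Cor}
Suppose that all residues of a system from $\mathcal F(n,m,r)$, $m\ge2$, including
the residue at infinity, have real spectra. Let $\kappa$ be the ratio of the
largest and the smallest of the distances $|t_i-t_j|$, $i\ne j$. Then every
component has $O\bigl(m^2\beta(n+\ln\kappa)\bigr)$ isolated zeros in any convex set
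$T\subset\C\ssm\Sg$.
\end{Cor}

\begin{proof}
As in \S\ref{sec:derivation}, we may assume (i)--(iii). Condition (iv) was used
only for the loops going once around the free annuli. If $a=0$ or $b=\infty$, this
is a small loop around $t_j$ or infinity. The eigenvalues of its monodromy are then
$e^{\pm2\pi i\lambda}$, where $\lambda$ runs over the spectrum of the residue and
the sign depends on the orientation \cite[\S16]{IY}. So Lemma~\ref{lem:annulus}
still applies. For each of the other annuli $b/a\le\kappa$ and $b\le1$. Its
intersection with $\Omega$ is covered by $O(1+\ln\kappa)$ sets $\Omega_s$, to which
step~2 applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} G.~Binyamini, \emph{Log-Noetherian functions}, arXiv:2405.16963.

\bibitem{BKLNZ} G.~Binyamini, A.~Kiro, A.~Logunov, D.~Novikov and D.~Zakharov,
\emph{Estimating the number of real zeros of linear combinations of radicals of
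polynomials}, arXiv:2609.02871.

\bibitem{BNY} G.~Binyamini, D.~Novikov and S.~Yakovenko, \emph{On the number of
zeros of Abelian integrals}, Invent. Math. \textbf{181} (2010), 227--289.

\bibitem{BY} G.~Binyamini and S.~Yakovenko, \emph{Polynomial bounds for the
oscillation of solutions of Fuchsian systems}, Ann. Inst. Fourier \textbf{59}
(2009), 2891--2926.

\bibitem{G} A.~Grigoriev, \emph{Uniform asymptotic bound on the number of zeros of
Abelian integrals}, arXiv:math/0305248.

\bibitem{IY96} Yu.~Ilyashenko and S.~Yakovenko, \emph{Counting real zeros of
analytic functions satisfying linear ordinary differential equations},
J.~Differential Equations \textbf{126} (1996), 87--105.

\bibitem{IY} Yu.~Ilyashenko and S.~Yakovenko, \emph{Lectures on analytic
differential equations}, Graduate Studies in Mathematics, vol.~86, Amer. Math.
Soc., 2008.

\bibitem{NY95} D.~Novikov and S.~Yakovenko, \emph{Simple exponential estimate for
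the number of real zeros of complete Abelian integrals}, Ann. Inst. Fourier
\textbf{45} (1995), 897--927.

\bibitem{NY99} D.~Novikov and S.~Yakovenko, \emph{Trajectories of polynomial vector
fields and ascending chains of polynomial ideals}, Ann. Inst. Fourier \textbf{49}
(1999), 563--609.

\bibitem{NY} D.~Novikov and S.~Yakovenko, \emph{Quasialgebraicity of
Picard--Vessiot fields}, Mosc. Math.~J. \textbf{3} (2003), 551--591;
arXiv:math/0203210.

\bibitem{P} G.~S.~Petrov, \emph{Elliptic integrals and their nonoscillation},
Funct. Anal. Appl. \textbf{20} (1986), 37--40.

\bibitem{Po} G.~P\'olya, \emph{On the mean-value theorem corresponding to a given
linear homogeneous differential equation}, Trans. Amer. Math. Soc. \textbf{24}
(1922), 312--324.

\bibitem{RY} M.~Roitman and S.~Yakovenko, \emph{On the number of zeros of analytic
functions in a neighborhood of a Fuchsian singular point with real spectrum},
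Math. Res. Lett. \textbf{3} (1996), 359--371.

\bibitem{VP} M.~Voorhoeve and A.~J.~van der Poorten, \emph{Wronskian determinants
and the zeros of certain functions}, Indag. Math. \textbf{37} (1975), 417--424.

\bibitem{Y} S.~Yakovenko, \emph{Oscillation of linear ordinary differential
equations: on a theorem of A.~Grigoriev}, J.~Dyn. Control Syst. \textbf{12} (2006),
433--449.

\end{thebibliography}

\end{document}
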